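\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\WT}{\operatorname{Tr}^{\circlearrowleft}}
\newcommand{\str}[2]{({#1}\!\frown\!{#2})}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\title{A short proof of the surgery formula for the 2-loop piece\\
of the LMO invariant of a pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kricker extended Casson's surgery formula to $\Theta(M,K)$, the 2-loop piece
of the LMO invariant of a knot in an integral homology sphere, for surgeries
on a knot which forms a boundary link with $K$. We give a short proof from
the formal properties of the invariant. The formula for the 1-loop piece of
a boundary link, which the original argument quotes, is proved along the
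way. We use neither the rational form of the Kontsevich integral, nor
claspers, nor wheeling, nor the Melvin--Morton--Rozansky theorem.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Surgery with framing $f=\pm1$ on a knot $K'$ in an integral homology sphere
$M$ changes Casson's invariant by
\begin{equation}\label{casson}
\lambda(M_{K'})-\lambda(M)=f\,a_2(K').
\end{equation}
Here $a_2(K')$ is the coefficient of $k^2$ in $A_{K'}(e^k)$, and $A_{K'}$ is
the symmetric Alexander polynomial. Seen from the LMO invariant, this formula
combines two facts. First, the Alexander polynomial is stored in the wheels
of the invariant of $K'$. Second, surgery creates a graph with two loops
only by joining two legs of those wheels.

Kricker \cite{Kr} showed that the same thing happens in the presence of a
second knot $K$, provided that $K\cup K'$ is a boundary link. Casson's
invariant is replaced by the 2-loop piece $\Theta(M,K)$, and the Alexander
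polynomial by a noncommutative determinant $\Psi(W)$ made from a Seifert
matrix of the link:
\[
\Theta(M_{K'},K)-\Theta(M,K)
=-f\left\langle\tfrac12\str{k'}{k'},\,\Psi(W)^{-1/2}\right\rangle .
\]
His proof imports the first fact from \cite{GK}, where it is derived from a
clasper presentation of the link and an equivariant linking matrix. For the
second, it handles the framing and the normalisation by means of the
wheeling isomorphism \cite{BLT}.

This note derives both facts from one observation. Passing from the bands of
a Seifert surface to its boundary, cabling, and surgery all act on the LMO
invariant by gluing on a fixed series of diagrams, the \emph{kernel} of the
operation. Kernels involve an associator, and we shall not compute them.
But each of these operations produces at most one strand, so the outgoing
legs of its kernel all have the same label. The AS relation then leaves very
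few terms that can matter at low loop order. For surgery, a single strut is
left. For a Seifert surface, a quadratic form $Q(k)$ is left, and a quadratic
form produces a determinant. That determinant is noncommutative, but $Q$
depends on one variable only, so it can be identified by testing on knots in
$S^3$. A few unknots, the trefoil and one cable are enough.

Section 1, ``Diagrams and kernels'', fixes notation and states the standard
properties of the invariant that we quote. Section 2, ``The 1-loop piece of a
boundary link'', obtains the determinant with $Q$ still unknown, and discusses
earlier work. Section 3, ``The Alexander polynomial'', finds $Q$. Kricker's
formula is Theorem \ref{main}, in Section 4, ``Surgery on one component of a
boundary link''.

\section{Diagrams and kernels}

\paragraph{Diagrams}
Let $\A(\star_X)$ be the completed $\Q$-algebra of Jacobi diagrams with legs
labelled from a finite set $X$, modulo AS and IHX, with disjoint union as
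product. The symmetrisation isomorphism identifies it, as a coalgebra, with
the space of diagrams on strands indexed by $X$ \cite{BN}. We use this
identification without further notice. A series of diagrams on circles has
\emph{lifts} to strands, and the lift is unique when there is only one circle.

The group-like elements are the exponentials of series of connected diagrams.
Write $\ell(D)$ for the first Betti number of a connected diagram $D$. The
\emph{$l$-loop piece} of a group-like element is the part of its logarithm
with $\ell=l$. The strut with ends $x$ and $y$ is written $\str xy$.

A word in the labels, written on an oriented edge, stands for legs with those
labels attached in order on one fixed side of the edge. This extends linearly
to noncommutative power series. By AS, reversing the edge reverses the word
and gives a sign $-1$ for each letter. We write $[x\,|\,q\,|\,y]$ for the edge
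from $x$ to $y$ carrying the series $q$. A circle carrying a nonempty word is
a \emph{wheel}. In one variable, a wheel with an odd number of legs is its own
negative, hence zero. Those with an even number of legs are nonzero, as the
$\mathfrak{sl}_2$ weight system shows.

\begin{lem}\label{AS}
Let $D$ be a nonzero connected diagram with exactly $n$ legs not labelled $k$.
If $D$ is a tree and $n\le1$, then $D$ is a strut. If $D$ is a tree and $n=2$,
then $D=\pm[x\,|\,k^m\,|\,y]$. If $\ell(D)=1$ and $n=0$, then $D$ is a wheel.
\end{lem}

\begin{proof}
In every other case $D$ has a trivalent vertex carrying two $k$-legs, and so
vanishes by AS.
\end{proof}

\paragraph{The determinant}
Let $N$ be a square matrix of noncommutative power series, with constant term
$N_0$. If $N_0=0$, let $\WT N$ be the circle carrying $\sum_iN_{ii}$. If $N_0$
is invertible, put, as in \cite{Kr},
\[
\Psi(N)=\exp\WT\log(NN_0^{-1}).
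\]
The trace $\WT$ kills commutators, so the Baker--Campbell--Hausdorff formula
gives $\Psi(NN')=\Psi(N)\Psi(N')$. In one variable, $\log\Psi(N)$ is the circle
carrying $\log(\det N/\det N_0)$.

\paragraph{Gluing}
The pairing $\langle A,G\rangle_X$ is the sum of all ways of gluing the
$x$-legs of $A$ bijectively to the $x$-legs of $G$, for all $x\in X$. It is
defined when one of $A,G$ contains no strut with both ends in $X$. If $A$ and
$G$ are group-like, then so is the pairing, and its logarithm consists of its
connected terms \cite{JMM}.

Such a term $\Gamma$ is assembled from connected diagrams of $\log A$ and
$\log G$, which we call its \emph{parts}. Let $n(D)$ be the number of glued
legs of a part $D$. Each gluing lowers the Euler characteristic by one. Sharing
this cost between the two sides, or charging it all to $A$, gives
\begin{align}
2\ell(\Gamma)-2&=\sum_{D}\bigl(2\ell(D)-2+n(D)\bigr),\label{countA}\\
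\ell(\Gamma)-1&=\sum_{D\text{ from }A}\bigl(\ell(D)-1+n(D)\bigr)
+\sum_{D\text{ from }G}\bigl(\ell(D)-1\bigr).\label{countB}
\end{align}

\paragraph{The invariant}
Let $Z$ be the Kontsevich--LMO invariant of framed, oriented, parenthesised
tangles in homology cubes (see \cite[Section 3]{CHM}). We use a rational even
associator and the normalisation of \cite{LM2}. On links, $Z$ is the invariant
$Z^{LMO}$ of \cite{LMO,Kr}, whatever the associator. For a 0-framed knot,
$\Theta(M,K)$ is the 2-loop piece of $Z(M,K)$. Let $\nu$ be the value of the
0-framed unknot in $S^3$, and $w(k)$ its 1-loop piece. We shall not need to
know either.

A \emph{bottom tangle} is a tangle of arcs, each with two adjacent ends on the
bottom of the cube. Its linking matrix has the framings on the diagonal. We
quote the following properties.

\begin{itemize}
\item[(Z1)] $Z$ respects stacking and juxtaposition. It is group-like on any
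tangle of arcs in the standard cube \cite{LM1,CHM}.

\item[(Z2)] If $\gamma$ is a bottom tangle in a homology cube, with linking
matrix $V$, then $Z(\gamma)$ is group-like, and the struts of its logarithm are
$\frac12\sum_{i,j}V_{ij}\str{x_i}{x_j}$ \cite[Lemma 3.17]{CHM}.

\item[(Z3)] Deleting a component kills the diagrams with a leg on it.
Reversing a component gives a sign for each leg on it. Doubling a component
replaces each leg on it by the sum of its two lifts \cite{LM1,LM2}. (These
rules persist in a homology cube, since $Z$ is defined there by integrating
over a surgery link, which does not touch the other components.)

\item[(Z4)] Let $K\cup K'\subset M$ be a 0-framed link, and let
$G\in\A(\star_{\{k,k'\}})$ be a group-like lift of $Z(M,K\cup K')$ without
struts. For $f=\pm1$, insert $\nu$ and $\exp(\frac f2\,\mathrm{chord})$ in the
strand $k'$, and write the result as $\exp(\frac f2\str{k'}{k'})\,P$. Then
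$f$-framed surgery on $K'$ gives
\[
Z(M_{K'},K)=c_f\,\bigl\langle\exp\bigl(-\tfrac f2\str{k'}{k'}\bigr),
P\bigr\rangle_{k'},
\]
where $c_f$ is a group-like series of closed diagrams depending only on $f$.
\end{itemize}
Property (Z4) is the defining surgery formula of the invariant, in the Gaussian
form of \cite{BGRT}. That one may integrate one component at a time is
\cite[II, Proposition 2.13]{BGRT}, and that any lift may be used is
\cite[Proposition 2.2]{BL}.

\paragraph{Kernels}
Let $F$ be an operation on the strands $X=\{x_1,\dots,x_r\}$ which is composed
of doubling strands, reversing them, juxtaposing fixed group-like elements, and
joining strands end to end. Its \emph{kernel} is
\[
\F=F\Bigl(\exp\sum_i\str{y_i}{x_i}\Bigr),
\]
where $F$ acts on the $y_i$, and the $x_i$ are left as free legs.

\begin{lem}\label{kernel}
The kernel is group-like, and $F(G)=\langle\F,G\rangle_X$ for all $G$.
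\end{lem}

\begin{proof}
Each constituent of $F$ preserves group-like elements. Pairing $G$ with
$\exp\sum_i\str{y_i}{x_i}$ just renames each $x_i$ as $y_i$, and an operation on
the $y_i$ commutes with gluing along the $x_i$.
\end{proof}

\section{The 1-loop piece of a boundary link}

Let $L\subset M$ be a 0-framed boundary link, with disjoint Seifert surfaces of
genera $g_1,\dots,g_\mu$. Choose a basis for the first homology of each
surface, and let $S$ be the resulting Seifert matrix, with transpose $S^*$. Let
$T$ be the diagonal matrix with entry $e^{k_j}$ at each of the $2g_j$ indices of
the $j$th surface, and put
\[
\Lambda_S(k_1,\dots,k_\mu)=ST^{-1/2}-S^*T^{1/2}.
\]

\begin{thm}[Garoufalidis--Kricker]\label{oneloop}
There is a universal sign $\epsilon$ such that $Z(M,L)$ has a group-like lift
whose logarithm contains no trees, and whose 1-loop piece is
\[
\sum_jw(k_j)-\tfrac12\log\Psi\bigl(\Lambda_S(\epsilon k_1,\dots,\epsilon
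k_\mu)\bigr).
\]
\end{thm}

\begin{rems}
(1) The sign only records conventions. It changes if $S$ is transposed, or if
legs are attached on the other side of an edge. It will drop out of the main
theorem.

(2) This is the result of \cite{GK} which is quoted as \cite[Theorem 5]{Kr}. For
a knot in $S^3$ it is the diagrammatic form of the Melvin--Morton--Rozansky
theorem \cite{BG}. We prove it here and in Section 3, without assuming that case.

(3) Several ideas in the proof are borrowed. A Seifert surface is treated as an
operation on a bottom tangle in \cite[Section 9.3]{Ha}. Describing operations by
group-like kernels is the method of the LMO functor \cite{CHM}. Bar-Natan and van
der Veen \cite[Section 8.4]{BV} obtain the Alexander polynomial from a Seifert
surface by an explicit Gaussian calculation in a particular Hopf algebra. Loop
counting is used systematically in \cite{GR}, and cabling was applied to the
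Melvin--Morton problem in \cite{KSA}. What appears to be new is that the kernel
need not be calculated: Lemma \ref{AS} gives its shape, and a few test knots give
the rest.
\end{rems}

\paragraph{Patterns}
A \emph{pattern} $B$ turns a bottom tangle $\gamma$ into a knot $B(\gamma)$ in
two steps. First, each arc is replaced by a prescribed number of parallel copies,
with prescribed orientations. Then a fixed tangle of arcs, also called $B$, is
stacked underneath. We require that the trivial bottom tangle $\gamma_0$ give the
0-framed unknot. Let $p_i$ be the algebraic number of copies of the $i$th arc.

Fix a bracketing of the ends, and leave one fixed junction between $B$ and the
cabled tangle open, so that the knot becomes a strand $k$. By (Z1) and (Z3), the
pattern acts on $Z(\gamma)$ by an operation as in Lemma \ref{kernel}. Call its
kernel $\F_B$.

\begin{lem}\label{shape}
The kernel of a pattern has the form
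\[
\log\F_B=\sum_ip_i\str k{x_i}
+\tfrac12\sum_{i,j}[x_i\,|\,Q_{ij}(k)\,|\,x_j]+w_B(k)+R.
\]
Here $Q_{ij}\in k\Q[[k]]$ and $Q_{ji}(k)=Q_{ij}(-k)$, the series $w_B(k)$ consists
of wheels, and every diagram $D$ in $R$ has $2\ell(D)+n(D)\ge3$, where $n(D)$
counts $x$-legs.
\end{lem}

\begin{proof}
The degree one part of $\F_B$ is $\sum_ip_i\str k{x_i}$ plus a multiple of
$\str kk$ coming from $Z(B)$. That multiple is half the framing of $B(\gamma_0)$,
so it is zero. By Lemma \ref{AS}, the other connected diagrams with $2\ell+n\le2$
are the paths $[x_i\,|\,k^m\,|\,x_j]$ with $m\ge1$, and the wheels in $k$. The
symmetry of $Q$ can be arranged because
$[x\,|\,q(k)\,|\,y]=[y\,|\,q(-k)\,|\,x]$.
\end{proof}

\paragraph{Seifert surfaces}
The \emph{standard surface} of genus $g$ is a disc with $g$ identical handles in
a row. A handle is a pair of untwisted bands $a,b$ whose feet alternate. The two
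bands cross once, and above the crossing they form two arches standing side by
side. Name and orient the cores so that the Seifert matrix is the block sum $E$
of copies of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Cutting
off the arches and taking the boundary gives a pattern $B_g$. The boundary runs
along each band once in each direction, so all the $p_i$ are zero. Write $Q^g(k)$
for the matrix which Lemma \ref{shape} assigns to $B_g$.

On a handle of the $j$th surface, with $t=e^{k_j}$, the matrix $\Lambda_E$ has
the block
$\left(\begin{smallmatrix}0&t^{-1/2}\\-t^{1/2}&0\end{smallmatrix}\right)$. So
$\Lambda_E\Lambda_E(0)^{-1}$ has blocks $\operatorname{diag}(t^{-1/2},t^{1/2})$,
and $\Psi(\Lambda_E)=1$. Thus $\Psi(\Lambda_S)$ is unchanged by adding a standard
handle, and we may assume that all genera are positive. By multiplicativity it is
also unchanged by a change of basis on each surface.

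Now present each Seifert surface of $L$ as a disc with handles. Choose a ball in
$M$ which meets the surfaces in standard surfaces, side by side, with their arches
cut off. The rest of the bands is a bottom tangle $\gamma$ in the complementary
homology cube, and $L$ is obtained from $\gamma$ by applying
$B_{g_1},\dots,B_{g_\mu}$ side by side. If $V$ is the linking matrix of $\gamma$,
then in the basis of cores
\[
S=E+V.
\]

\begin{lem}\label{gauss}
Let $Q$ be the block sum of the matrices $Q^{g_j}(k_j)$. Then $Z(M,L)$ has a
group-like lift whose logarithm contains no trees, and whose 1-loop piece is
$\sum_jw(k_j)-\frac12\log\Psi(1-VQ)$.
\end{lem}

\begin{proof}
Bracket together the ends belonging to each surface. By Lemma \ref{kernel}, a lift
is $\bigl\langle\prod_j\F_{B_{g_j}},Z(\gamma)\bigr\rangle_X$, where the $j$th factor
has $k=k_j$ and its own labels $x_i$.

Apply \eqref{countA} to a connected term $\Gamma$. A part from $Z(\gamma)$
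contributes its number of trivalent vertices, which is zero only for a strut.
Since all the $p_i$ vanish, Lemma \ref{shape} shows that a part from a kernel
contributes zero if it is a path or one of the wheels $w_{B_{g_j}}$, and a positive
amount otherwise. Hence $\Gamma$ is not a tree. If $\ell(\Gamma)=1$, then $\Gamma$
is either one of those wheels or a cycle made alternately of paths and struts.

Given $m$ paths and $m$ struts, there are $4^m(m!)^2/2m$ ways to form one cycle:
order and orient the parts, and divide by the dihedral symmetry. The two
exponentials supply a factor $(2^mm!)^{-2}$. So, by (Z2), the cycles add up to
\[
\sum_{m\ge1}\frac1{2m}\WT\bigl((VQ)^m\bigr)=-\tfrac12\log\Psi(1-VQ).
\]
Finally, the case $\mu=1$, $\gamma=\gamma_0$ shows that $w_{B_g}=w$.
\end{proof}

\section{The Alexander polynomial}

It remains to find the matrices $Q^g$. They do not depend on the link or on the
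manifold, so we may work with 0-framed knots in $S^3$. For such a knot, write the
1-loop piece of $Z(S^3,K)$ as $w(k)$ plus the circle carrying
$-\frac12\log d_K(k)$, where $d_K\in1+k^2\Q[[k^2]]$. This determines $d_K$, and
$d_K=1$ for the unknot. If $K=B_g(\gamma)$, then Lemma \ref{gauss} gives
\begin{equation}\label{det}
d_K(k)=\det\bigl(1-VQ^g(k)\bigr),
\end{equation}
the right side being even in $k$ by the symmetry of $V$ and $Q^g$.

\begin{lem}\label{cable}
If $K_2$ is the $(2,1)$-cable of $K$, then $d_{K_2}(k)=d_K(2k)$.
\end{lem}

\begin{proof}
Let $\gamma$ be a 0-framed arc which closes to $K$. Both $K$ and $K_2$ have the
form $B(\gamma)$, for patterns with $p=1$ and $p=2$ respectively. By Lemma
\ref{AS} and (Z2), $\log Z(\gamma)$ contains no trees, and its 1-loop piece
$z_\gamma(x)$ consists of wheels.

Apply \eqref{countB} to $\langle\F_B,Z(\gamma)\rangle_x$. No summand is negative.
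The summands that vanish are those of the strut $p\str kx$, of the wheels $w_B$,
and of the wheels $z_\gamma$. So the 1-loop piece of $B(\gamma)$ is
$w_B(k)+z_\gamma(pk)$. Subtracting the case $\gamma=\gamma_0$, we see that it
exceeds $w(k)$ by $(z_\gamma-z_{\gamma_0})(pk)$. Now compare $p=2$ with $p=1$.
\end{proof}

The matrix we are looking for is suggested by linear algebra. Let $Q_0$ be the block
sum, over all handles, of the matrices
\[
\begin{pmatrix}0&e^{-k_j}-1\\ e^{k_j}-1&0\end{pmatrix},
\]
where $j$ is the surface to which the handle belongs. Then
$Q_0=(T^{1/2}-T^{-1/2})\Lambda_E^{-1}$. Since $S=E+V$ and $V$ is symmetric,
$\Lambda_S=\Lambda_E-V(T^{1/2}-T^{-1/2})$, and therefore
\begin{equation}\label{algebra}
1-VQ_0=\Lambda_S\Lambda_E^{-1}.
\end{equation}

\begin{lem}\label{findQ}
There is a sign $\epsilon$ such that $Q^g(k)=Q_0(\epsilon k)$ for all $g$.
\end{lem}

\begin{proof}
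Write $Q=Q^g$, and let $e_{ij}$ denote the matrix units.

\emph{Step 1: unknots.}
Each core of the standard surface bounds a compressing disc under its arch, in
front of the page for the overcrossing band and behind it for the other.
Compressing along one disc for each handle turns the surface into a disc. So if we
twist or clasp the tops of the arches, leaving one band of each handle alone, the
boundary is still the unknot.

A full twist in the $i$th band has $V=e_{ii}$, and \eqref{det} gives $Q_{ii}=0$. A
clasp between bands $i,j$ of different handles has $V=\pm(e_{ij}+e_{ji})$, and
\eqref{det} gives $(1\mp Q_{ij})(1\mp Q_{ji})=1$ for both signs. Hence
$Q_{ij}=Q_{ji}=0$.

Next, switch the crossing between the bands $a,b$ of one handle. This replaces the
handle by its mirror image, so the boundary is again the unknot. The block of the
Seifert matrix becomes $\left(\begin{smallmatrix}0&0\\-1&0\end{smallmatrix}\right)$,
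so $V=-e_{ab}-e_{ba}$, and \eqref{det} gives $(1+Q_{ab})(1+Q_{ba})=1$. Thus $Q$ is
block diagonal, and the block of each handle is
\[
\begin{pmatrix}0&t^{-1}-1\\ t-1&0\end{pmatrix}
\]
for some series $t=t(k)$ with constant term 1, which might still depend on the
handle and on $g$.

\emph{Step 2: the linear term.}
Consider the degree two terms of $\F_{B_g}$ with one $x_a$-leg and one $x_b$-leg.
Only the degree zero part of $Z(B_g)$ enters them. The knot runs through the two
bands in the cyclic order of a commutator, in the same way for every handle. So if
$\alpha$ and $\beta$ are the struts from the strand to $x_a$ and $x_b$, these terms
are, up to a universal sign, the bilinear part $\alpha\beta-\beta\alpha$ of
$e^\alpha e^\beta e^{-\alpha}e^{-\beta}$. By STU this is $\pm[x_b\,|\,k\,|\,x_a]$.
As $\F_{B_g}$ has no degree one part, the same term appears in its logarithm. Hence
$t=1+\epsilon k+\cdots$, with a universal sign $\epsilon$.

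\emph{Step 3: the trefoil.}
Put a full twist in both bands of one handle, so that $V=e_{aa}+e_{bb}$. Compressing
the other handles shows that the boundary is a trefoil $K$, the same for every
handle and every $g$. By \eqref{det}, $d_K=t-1+t^{-1}$. The identity
\begin{equation}\label{factor}
(t+t^{-1})-(s+s^{-1})=(t-s)(1-t^{-1}s^{-1})
\end{equation}
shows that this determines $t$ up to inversion, and Step 2 removes the ambiguity.
So there is just one series $t(k)$, and $Q^g(k)=Q_0(\log t(k))$ for all $g$. Taking
determinants in \eqref{algebra}, with $\det\Lambda_E=1$, we obtain
$d_J(k)=A_J(t(k))$ for every knot $J$ in $S^3$.

\emph{Step 4: its cable.}
By the classical formula for satellites \cite{Se}, $A_{K_2}(t)=A_K(t^2)$. Lemma
\ref{cable} therefore gives $A_K(t(k)^2)=A_K(t(2k))$. For the trefoil, this and
\eqref{factor} give $t(2k)=t(k)^{\pm2}$, and the linear term selects the plus sign.
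So $u=\log t$ satisfies $u(2k)=2u(k)$, which forces $u=\epsilon k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oneloop}]
Substitute Lemma \ref{findQ} in Lemma \ref{gauss}, and use \eqref{algebra} and
$\Psi(\Lambda_E)=1$.
\end{proof}

\section{Surgery on one component of a boundary link}

We can now prove \cite[Theorem 8]{Kr}. In the statement, pairing a diagram with
$\frac12\str{k'}{k'}$ joins its two $k'$-legs if it has exactly two, and gives zero
otherwise.

\begin{thm}[The Main Theorem; Kricker]\label{main}
Let $K\cup K'$ be a boundary link in an integral homology sphere $M$, with framing
$0$ on $K$ and $f=\pm1$ on $K'$. Let $S$ be a Seifert matrix for any pair of
disjoint Seifert surfaces, and put $W=\Lambda_S(k,k')\Lambda_S(k,0)^{-1}$. Then
\[
\Theta(M_{K'},K)=\Theta(M,K)
-f\left\langle\tfrac12\str{k'}{k'},\,\Psi(W)^{-1/2}\right\rangle_{k'}.
\]
\end{thm}

\begin{rems}
(1) If the surface of $K$ is a disc, then $\det W=A_{K'}(e^{k'})$, and the
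correction term is $\frac f2a_2(K')$ times the theta graph. The coefficient of that
graph in $\Theta(M,K)$ is $\frac12\lambda(M)$, so this is \eqref{casson}.

(2) Ohtsuki \cite{Oh} expresses $\Theta$ itself in terms of a spine of a Seifert
surface, using the rational Aarhus integral. Lescop \cite[Section 9]{Le} proves a
Dehn surgery formula of the same kind for her invariant defined by configuration
spaces, deducing it from a formula for Lagrangian-preserving surgeries.

(3) The last step below is Kricker's loop count. The difference is that the framing,
the factor $\nu$ and the integration are collected into one kernel, to which Lemma
\ref{AS} applies. This is what removes the need for wheeling.
\end{rems}

\begin{proof}[Proof of the Main Theorem]
Give $K'$ the framing 0, and let $G$ be the lift of $Z(M,K\cup K')$ provided by
Theorem \ref{oneloop}. By (Z3), setting $k'=0$ in $G$ gives $Z(M,K)$. By the
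multiplicativity of $\Psi$, the terms of the 1-loop piece of $G$ which have a
$k'$-leg add up to
\[
w(k')+v,\qquad\text{where }v=-\tfrac12\log\Psi\bigl(W(\epsilon k,\epsilon k')\bigr).
\]

Consider the operation in (Z4) which inserts $\nu$ and the framing factor in the
strand $k'$, and call the outgoing strand $y$. Its kernel is
$\exp(\frac f2\str yy)\,\mathcal P$, where $\mathcal P$ is group-like and the only
strut in $\log\mathcal P$ is $\str y{k'}$. The gluings along $y$ and along $k'$ can
be done in either order, so (Z4) and Lemma \ref{kernel} give
\[
Z(M_{K'},K)=\langle\HH,G\rangle_{k'},\qquad\text{where }
\HH=c_f\bigl\langle\exp\bigl(-\tfrac f2\str yy\bigr),\mathcal P\bigr\rangle_y .
\]
The series $\HH$ is group-like, depends only on $f$, and has all its legs labelled
$k'$. The strut term of its logarithm is $-\frac f2\str{k'}{k'}$.

Apply \eqref{countB} to $\langle\HH,G\rangle_{k'}$. The parts from $G$ are not
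trees, so none contributes a negative amount. A closed part from $\HH$ is a
connected term by itself. The strut contributes 1. Every other part from $\HH$
contributes at least 2: by Lemma \ref{AS} it is either a wheel, with at least two
legs, or has at least two loops and one leg. Hence the connected terms with two
loops are of three kinds:
\begin{itemize}
\item the closed 2-loop terms of $\log\HH$, which depend only on $f$;
\item the 2-loop terms of $\log G$ without $k'$-legs, which make up $\Theta(M,K)$;
\item a single strut glued to one or two diagrams from $w(k')+v$.
\end{itemize}
The terms of the third kind add up to
$-f\langle\frac12\str{k'}{k'},\exp(w(k')+v)\rangle_{k'}$. Every wheel in $w(k')$ has
at least two $k'$-legs, and every wheel in $v$ at least one, so no term mixes the
two. Therefore
\[
\Theta(M_{K'},K)=\Theta(M,K)
-f\left\langle\tfrac12\str{k'}{k'},\exp v\right\rangle_{k'}+C_f,
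\]
where $C_f$ depends only on $f$. For the unlink in $S^3$ with standard surfaces,
$v=0$ and the surgery does not change the pair. So $C_f=0$.

It remains to remove $\epsilon$. Only wheels with one or two $k'$-legs enter the
pairing. The cyclic words $k'k^r$ and $k'k^rk'k^s$ are their own reverses, so these
wheels vanish when their total number of legs is odd. They are thus unchanged by
$(k,k')\mapsto(\epsilon k,\epsilon k')$, and $\exp v$ may be replaced by
$\Psi(W)^{-1/2}$.
\end{proof}

\end{document}
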